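# Bounds on the Spin-Spin Couplings and Level Spacings of Diquark-Antidiquark Mesons

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the spin splittings of hidden charm and hidden bottom diquark-antidiquark states. The couplings that control them are usually copied from ordinary hadrons or fitted to exotic candidates. We bound them from the nonrelativistic four-quark Schrödinger equation, for a class of potentials that contains every Cornell potential, without treating the diquark as a point. The coupling inside a $[Qq]$ diquark is at most $\frac14(1+m_q/2m_Q)^3$ times the hyperfine splitting of the $Q\bar q$ meson, even with an arbitrary barrier between the heavy quarks. The constant $\frac14$ is optimal to within 4%. This gives $\mathcal K_{cq}<47$ MeV and $\mathcal K_{bq}<13$ MeV, whereas the type-II diquark model needs 67 MeV and about 22 MeV. If the $X(3872)$ is the $1^{++}$ state, its $0^{++}$ and $1^{+-}$ partners lie below 3964 MeV. We also prove that pairwise color forces produce no barrier between the diquarks, and we obtain a weaker coupling bound for string confinement that holds in every eigenstate.

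# Chapter 1. Introduction

Heavy quark spectroscopy now contains many mesons that find no place among the $c\bar c$ and $b\bar b$ levels. The $X(3872)$ was seen by Belle in 2003, and the charged $Z_b$ and $Z_c$ pairs followed in 2011 and 2013. In the **diquark-antidiquark model** such a meson is a state $[Qq]_{\bar 3}[\bar Q\bar q]_3$, and its multiplet is split by

$$H_{SS}=\sum_{i<j}2\mathcal K_{ij}\,\mathbf S_i\cdot\mathbf S_j .\tag{1.1}$$

The couplings have been fixed in three ways:

1. **Transfer from ordinary hadrons.** Maiani et al. [1] assumed that a quark pair overlaps in a tetraquark as it does in a meson or baryon. Rehman [2] used this rule to calculate the spectra around the $X(3872)$ and the $Y_b(10890)$.

2. **The type-II model.** In 2014 the transfer rule was abandoned as uncontrolled. Only the coupling inside the diquark was kept, and it was fitted to be $\mathcal K_{cq}=67$ MeV [3]. The scheme was extended to the $Z_b$ states [4]. A barrier between the diquarks was later proposed, as an unproved hypothesis, to explain so large a value [5].

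3. **The dynamical diquark model.** This adds an isospin-dependent force between the light quarks. Its couplings are again fitted, most recently with meson thresholds included [6].

Little has been proved about the values that the couplings can take. Buccella et al. [7] regarded the meson values as upper limits, on physical grounds. The generalized Schwinger rule [8] yields upper limits for baryons made of three equal masses [9]. We know of no proved bound on tetraquark couplings in terms of measured meson splittings.

This work supplies such bounds. Let $\Delta$ be the vector-pseudoscalar splitting of the $Q\bar q$ meson. Our main result is

$$\mathcal K_{Qq}\le\tfrac14\eta\Delta,\qquad \mathcal K_{Q\bar q}\le\tfrac18\eta\Delta,\qquad \eta\le\Big(1+\frac{m_q}{2m_Q}\Big)^3 .\tag{1.2}$$

No parameter of the potential appears. As in [1,2], the quarks are nonrelativistic, the color state is $\bar3\otimes3$, and the spin-spin force is taken to first order. The spatial wave function is exact.

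In Chapter 2 we derive comparison inequalities for few-quark ground states. In Chapter 3 we prove (1.2), give lower bounds, and apply the results to hidden charm. Chapter 4 treats hidden bottom, orbital excitations and string confinement.

# Chapter 2. THE QUARK MODEL AND ITS GROUND STATES

## 2.1 Quark Potentials

Let $\mathcal B$ be the set of central potentials for which $rv(r)$ is bounded near $r=0$ and

$$v'(r)=2r\int_{[0,\infty)}e^{-sr^2}\,\nu(ds),\qquad \nu\ge0 .\tag{2.1}$$

It contains the constants, $\ln r$, the powers $r^a/a$ with $-1\le a\le2$ and $a\neq0$, the smeared Coulomb term $-\mathrm{erf}(r/r_0)/r$, and their positive combinations.

We call $v\in\mathcal B$ **admissible with index $p$**, where $-1\le p\le 2$, if $v(r)\to\infty$ at large $r$ and

$$v(r)-t^p\,v(r/t)\in\mathcal B\qquad\text{for all }t\ge1 .\tag{2.2}$$

Every confining positive combination of the examples is admissible. Its index is its lowest power, with the logarithm counted as $0$ and the smeared Coulomb term as $-1$. In particular, every Cornell potential $-\alpha/r+\sigma r$ has index $-1$. We put

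$$\gamma=\frac{3}{2+p}\le3 .$$

## 2.2 Mixtures of Gaussians

Throughout, "increasing" and "decreasing" are meant in the weak sense. Let $x=(x_1,\dots,x_n)$ with $x_k\in\mathbb R^3$. For $\ell\in\mathbb R^n$ write $\ell x=\sum_k\ell_kx_k$. Consider the probability density proportional to

$$e^{-x^TA_0x}\prod_e h_e(\ell_ex-y_e),\qquad h_e(z)=\int_{[0,\infty)}e^{-s|z|^2}\pi_e(ds).\tag{2.3}$$

Here $A_0$ is a positive definite $n\times n$ matrix, the product is finite, and the $\pi_e$ are finite positive measures. Fix $\ell\ne0$ and let $P$ be the probability that $|\ell x-y|\le\rho$. We call the problem *centered* if $y$ and all the $y_e$ vanish.

**Lemma.**

(a) In the centered problem, $\ell x$ has a radially decreasing density.

(b) In the centered problem, inserting another centered factor increases $P$.

(c) For any $y$ and $y_e$, $P$ is at most its centered value.

Part (a) is elementary. Part (b) is a case of the correlation inequalities for Gaussian mixtures developed by Sellke, and Buchholz used the same determinant property [10]. Related positivity arguments for Schrödinger operators appear in [11]. Part (c) is the step that gives our upper bounds.

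*Proof.* Write each $h_e$ as an integral over $s_e$, and put $A(s)=A_0+\sum_es_e\ell_e\ell_e^T$. At fixed $s$ the weight is Gaussian. Its integral over $x$ is proportional to $(\det A)^{-3/2}e^{-\mathcal E(s)}$, where

$$\mathcal E(s)=\min_x\Big[x^TA_0x+\sum_es_e|\ell_ex-y_e|^2\Big].$$

The function $\mathcal E$ is increasing in each $s_e$, and it vanishes in the centered problem.

At fixed $s$, the vector $\ell x$ is an isotropic Gaussian with variance $\frac12\ell^TA^{-1}\ell$ per component. Its mean is zero in the centered problem, which proves (a). Let $\phi(s)$ be the probability that this mean-zero Gaussian lies in the ball of radius $\rho$. Since $A^{-1}$ decreases with each $s_e$, $\phi$ is increasing.

Let $\mathbb E$ denote the normalized average with weight $(\det A)^{-3/2}\prod_e\pi_e(ds_e)$. We have

$$\frac{\partial^2}{\partial s_e\partial s_{e'}}\ln(\det A)^{-3/2}=\frac32\big(\ell_e^TA^{-1}\ell_{e'}\big)^2\ge0 .$$

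This is the hypothesis of the FKG inequality [12], which states that $\mathbb E[fg]\ge\mathbb E[f]\,\mathbb E[g]$ for bounded increasing functions $f$ and $g$.

For (b), let the new factor have vector $\ell_0$ and measure $\pi_0$. It multiplies the weight of the old variables $s$ by

$$G(s)=\int\big(1+s_0\,\ell_0^TA^{-1}\ell_0\big)^{-3/2}\pi_0(ds_0),$$

which is increasing. For every $s_0$ the new ball probability is at least $\phi(s)$. Hence $P_{\rm new}\ge\mathbb E[\phi G]/\mathbb E[G]\ge\mathbb E[\phi]$.

For (c), a Gaussian gives a ball the most weight when the two are concentric [13]. Since $e^{-\mathcal E}$ is decreasing,

$$P\le\frac{\mathbb E[\phi\,e^{-\mathcal E}]}{\mathbb E[e^{-\mathcal E}]}\le\mathbb E[\phi].\qquad\square$$

## 2.3 Passage to the Schrödinger Equation

Take distinguishable particles, with the center of mass removed. Let each pair interact through a confining potential in $\mathcal B$. We also allow one extra pair term $U$ that is bounded below and locally integrable in $\mathbb R^3$. The spectrum is discrete, and the ground state $\Psi$ is unique and positive [14]. We approximate $\Psi$ in three steps.

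First, replace each potential $v\in\mathcal B$ by

$$v_\Lambda(r)=v(r)+\int_{s>\Lambda}s^{-1}e^{-sr^2}\nu(ds).$$

This is smooth and bounded below. The difference $v_1-v$ is $O(1/r)$ at the origin and has Gaussian decay. By dominated convergence, $v_\Lambda-v\to0$ in $L^2(\mathbb R^3)$ as $\Lambda\to\infty$. The difference is therefore a vanishing perturbation relative to the kinetic energy, and the ground states converge in norm.

Second, the ground state is the limit of the normalized vector $e^{-\tau H}\chi$ as $\tau\to\infty$. We take $\chi=\exp(-\sum_i m_i|\mathbf r_i-\mathbf R_{\rm cm}|^2)$, which factorizes in every set of Jacobi coordinates.

Third, by the Trotter-Kato formula [14], $e^{-\tau H}\chi$ is the norm limit of

$$\Psi_n=\big(e^{-\epsilon T}e^{-\epsilon V}\big)^n\chi,\qquad\epsilon=\tau/n .\tag{2.4}$$

A probability in the state $\Psi_n$ is a ratio of integrals over $2n+1$ time slices. The free kernels and the two factors $\chi$ form a positive definite Gaussian. As a function of $r^2$, $v_\Lambda$ has a completely monotone derivative, so $e^{-\epsilon v_\Lambda}$ is completely monotone. By Bernstein's theorem it has the form $h_e$. For $U=0$ the integrand is therefore a centered weight (2.3).

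Norm convergence of wave functions implies $L^1$ convergence of their position distributions. The conclusions of the Lemma thus survive all three limits.

## 2.4 Comparison Rules

Let $F_{ij}(\rho)$ be the ground state probability that $r_{ij}\le\rho$. For $U=0$ we obtain three rules.

**Shape.** By (a), every relative vector has a radially decreasing density. Consequently $F_{ij}(t\rho)\le t^3F_{ij}(\rho)$ for $t\ge1$.

**Attraction.** By (b), adding a member of $\mathcal B$ to any pair potential increases every $F_{ij}$. Moreover, $F_{ij}$ is at least its value for the isolated pair $ij$. To see this, delete all other potential factors in (2.4), after which the coordinate $\mathbf r_{ij}$ decouples.

**Scaling.** Let the pair potentials be $w_{ij}v$, with $v$ admissible, and multiply them all by $\lambda=t^{2+p}\ge1$. In the coordinates $t\mathbf r_i$, the new Hamiltonian is $t^2$ times the one with potentials $w_{ij}t^pv(r/t)$. By (2.2) and the attraction rule,

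$$F^{(\lambda)}_{ij}(\rho)\le F_{ij}(t\rho).\tag{2.5}$$

Write $F_\mu$ for the distribution in the two-body problem $\mathbf p^2/2\mu+v$. Multiplying $\mu$ by $\lambda$ changes the wave function in the same way as multiplying $v$ by $\lambda$. The scaling and shape rules give

$$F_{\lambda\mu}(\rho)\le\lambda^\gamma F_\mu(\rho),\qquad\lambda\ge1 .\tag{2.6}$$

# Chapter 3. HIDDEN CHARM: THE $X(3872)$ MULTIPLET

## 3.1 The Observed States

The $X(3872)$ has $J^{PC}=1^{++}$ and mass 3871.7 MeV. The $Z_c(3900)$ and $Z_c(4020)$, with masses $3886.7\pm2.3$ and $4024.1\pm1.9$ MeV [15], are assigned in [3] to the two $1^{+-}$ levels of the same multiplet. The upper $1^{+-}$ level must then lie $152\pm2$ MeV above the $1^{++}$ level.

## 3.2 The Four-Quark Hamiltonian

Label $Q,q,\bar Q,\bar q$ by $1,2,3,4$, and let the meson potential $v$ be admissible. Color exchange in the $\bar3\otimes3$ state gives

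$$H=\sum_i\frac{\mathbf p_i^2}{2m_i}+\sum_{i<j}w_{ij}v(r_{ij})+U(r_{13}),\tag{3.1}$$

$$w_{12}=w_{34}=\tfrac12,\qquad w_{13}=w_{14}=w_{23}=w_{24}=\tfrac14 .$$

The ordinary quark model has $U=0$. We include $U$, of any shape allowed in Section 2.3, to represent a barrier. For each constituent, $\sum_{j\ne i}w_{ij}=1$.

In a meson the spin-spin force is $2g_{ij}(r)\,\mathbf S_i\cdot\mathbf S_j$. We assume only that $g_{ij}$ is nonnegative and decreasing. Its dependence on flavor is arbitrary, and a contact term is included as a limit. In the tetraquark this force carries the color factor $w_{ij}$. To first order,

$$\mathcal K^0_{ij}=\langle g_{ij}\rangle_{\rm meson},\qquad \mathcal K_{ij}=w_{ij}\langle g_{ij}(r_{ij})\rangle_\Psi,\qquad \Delta=2\mathcal K^0_{Q\bar q}.\tag{3.2}$$

The pairs $Qq$ and $Q\bar q$ share the same function $g$ and the same reference meson.

Being unique, $\Psi$ is invariant under rotations and under the simultaneous exchange $1\leftrightarrow3$, $2\leftrightarrow4$. There are thus four independent couplings, exactly as in [1,2].

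## 3.3 Bounds on the Spin-Spin Couplings

Choose as one Jacobi coordinate the vector $x$ from the center of mass of particles $1,3,4$ to the light quark $2$. Its reduced mass is

$$\mu_*=\frac{m_q(2m_Q+m_q)}{2m_Q+2m_q}.$$

Let $\xi$ stand for the other two Jacobi coordinates. Then $\mathbf r_2-\mathbf r_j=x-y_j(\xi)$ for $j=1,3,4$. All potential terms that do not involve particle 2, including $U$, depend on $\xi$ alone.

In the time-sliced integral for $\Psi_n^2$, hold every $\xi_k$ fixed. The conditional weight of the variables $x_k$ is the free Gaussian for mass $\mu_*$, multiplied by

$$\prod_k\prod_{j=1,3,4}\exp\!\big[-\epsilon\,w_{2j}\,v_\Lambda(|x_k-y_j(\xi_k)|)\big].$$

This has the form (2.3). By part (c) of the Lemma, the conditional probability that $r_{2j}\le\rho$ on the middle slice is at most its value with every $y_j$ set to zero.

Since $\sum_jw_{2j}=1$, the centered weight is exactly that of the two-body problem with mass $\mu_*$ and potential $v_\Lambda$. The bound no longer depends on the $\xi_k$. Averaging over them and taking the limits of Section 2.3, we find

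$$F_{2j}(\rho)\le F_{\mu_*}(\rho),\qquad j=1,3,4.\tag{3.3}$$

Let $\mu_{ij}$ be the reduced mass of the pair $ij$. Equation (2.6) turns (3.3) into $F_{2j}\le(\mu_*/\mu_{2j})^\gamma F_{\mu_{2j}}$.

When $U=0$, the same argument applies with particle 1 singled out, and it bounds $F_{13}$. In that case the attraction rule and (2.6) also give

$$F_{ij}\ge F_{w_{ij}\mu_{ij}}\ge w_{ij}^\gamma F_{\mu_{ij}} .$$

Finally, a nonnegative decreasing $g$ is a positive superposition of indicator functions of balls. Each inequality between the distributions therefore holds for $\langle g\rangle$ as well. We have proved the following.

**Theorem 1.** For every admissible potential and $U=0$,

$$w_{ij}^{\,\gamma}\;\le\;\frac{\mathcal K_{ij}}{w_{ij}\mathcal K^0_{ij}}\;\le\;\lambda_{ij}^{\,\gamma},\tag{3.4}$$

$$\lambda_{Qq}=\lambda_{Q\bar q}=1+\frac{m_q}{2m_Q},\qquad \lambda_{Q\bar Q}=1+\frac{m_q}{m_Q+m_q},\qquad \lambda_{q\bar q}=1+\frac{m_Q}{m_Q+m_q}.$$

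The upper bounds for $Qq$, $Q\bar q$ and $q\bar q$ hold for every barrier $U$. In particular, (1.2) holds with $\eta=(1+m_q/2m_Q)^\gamma$.

The constants in (1.2) are nearly the best possible. Take $v=r^2$, $U=0$, a contact force, and $m_Q\to\infty$. The heavy quarks settle at the origin, and the light ones move in the potential $\frac34(r_2^2+r_4^2)+\frac14r_{24}^2$. The two normal modes have $\frac34$ and $\frac54$ of the meson spring constant. For both $Qq$ and $Q\bar q$, the ratio in (3.4) tends to

$$\Big[\tfrac12\big(\sqrt{4/3}+\sqrt{4/5}\big)\Big]^{-3/2}=0.964,$$

while its upper bound tends to 1.

## 3.4 Size of the Tetraquark

It was suggested in [5] that the forces among the constituents build a barrier, making the tetraquark at least three times larger than the diquark. We test this with $U=0$.

By the shape rule, the vector joining the centers of mass of the two diquarks has a radially decreasing density. There is thus no depletion at small separation, for any quark masses.

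To compare the sizes, let $F^{[w]}_{ij}$ refer to the system in which all six weights equal $w$. That system is symmetric under $2\leftrightarrow4$. Put $\theta=2^{1/(2+p)}\le2$. The attraction rule and (2.5) give

$$F_{12}(\rho)\le F_{12}^{[1/2]}(\rho)\le F_{12}^{[1/4]}(\theta\rho)=F_{14}^{[1/4]}(\theta\rho)\le F_{14}(\theta\rho).$$

It follows that $\langle r_{14}^2\rangle\le\theta^2\langle r_{12}^2\rangle$. Any four points also satisfy

$$r_{12}^2+r_{34}^2+r_{14}^2+r_{23}^2-r_{13}^2-r_{24}^2=|\mathbf r_1+\mathbf r_3-\mathbf r_2-\mathbf r_4|^2\ge0 .$$

Define $R_{Qq}^2=\langle r_{12}^2\rangle$, and let $R_{4q}^2$ be the average of $\langle r_{ij}^2\rangle$ over the four quark-antiquark pairs. Then

$$\frac{R_{4q}}{R_{Qq}}\le\sqrt{\theta^2+\tfrac12}<2.13 .\tag{3.5}$$

Pairwise color forces therefore cannot produce the proposed ratio. By Theorem 1, a barrier $U$ added by hand still leaves $\mathcal K_{Qq}$ within (1.2).

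## 3.5 Spectrum of the Lowest Multiplet

Write $2\mathbf S_i\cdot\mathbf S_j=P_{ij}-\frac12$, where $P_{ij}$ exchanges two spins. On the $1^{++}$ state, $P_{13}=P_{24}=1$ and $P_{12}+P_{34}=P_{14}+P_{23}=0$. The mass operator is therefore

$$\begin{aligned}M-M(1^{++})={}&\mathcal K_{Qq}(P_{12}+P_{34})+\mathcal K_{Q\bar q}(P_{14}+P_{23})\\&-\mathcal K_{q\bar q}(1-P_{24})-\mathcal K_{Q\bar Q}(1-P_{13}).\end{aligned}\tag{3.6}$$

The second line is a nonpositive operator, so the first line bounds the levels from above.

**i. The $2^{++}$ state.** Every $P_{ij}$ equals 1, and (3.6) equals $2(\mathcal K_{Qq}+\mathcal K_{Q\bar q})$.

**ii. The two $1^{+-}$ states.** In the basis of heavy-quark spin $S_{Q\bar Q}=1,0$, the operator (3.6) is

$$(\mathcal K_{Qq}+\mathcal K_{Q\bar q})\,\mathbb 1+\begin{pmatrix}-2\mathcal K_{q\bar q}&\mathcal K_{Qq}-\mathcal K_{Q\bar q}\\ \mathcal K_{Qq}-\mathcal K_{Q\bar q}&-2\mathcal K_{Q\bar Q}\end{pmatrix}.\tag{3.7}$$

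The first line of (3.6) alone has eigenvalues $2\mathcal K_{Qq}$ and $2\mathcal K_{Q\bar q}$.

**iii. The two $0^{++}$ states.** Here $P_{12}=P_{34}$, $P_{14}=P_{23}$ and $P_{12}P_{14}+P_{14}P_{12}=-1$. The first line has eigenvalues

$$\pm2\big(\mathcal K_{Qq}^2-\mathcal K_{Qq}\mathcal K_{Q\bar q}+\mathcal K_{Q\bar q}^2\big)^{1/2},$$

which are at most $2\max(\mathcal K_{Qq},\mathcal K_{Q\bar q})$.

Inserting (1.2) gives the level spacings.

**Theorem 2.** For every admissible potential and every barrier $U$,

$$M(0^{++}),\;M(1^{+-})\le M(1^{++})+\tfrac12\eta\Delta,\qquad 0\le M(2^{++})-M(1^{++})\le\tfrac34\eta\Delta .\tag{3.8}$$

The first inequality applies to both states of each kind.

For the numbers we use the constituent masses of [2]: $m_q,m_s,m_c,m_b=305,\,490,\,1670,\,5008$ MeV.

**Table 3.1.** Upper bounds, rounded upward. Energies are in MeV, and the last two columns are measured from $M(1^{++})$.

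| Diquark | Potential | $\Delta$ | $\eta$ | $\mathcal K_{Qq}$ | $0^{++},\,1^{+-}$ | $2^{++}$ |
|---|---|---|---|---|---|---|
| $[cq]$ | any admissible | 142.0 | 1.300 | 46.2 | 92.3 | 138.5 |
| $[cq]$ | linear | 142.0 | 1.092 | 38.8 | 77.5 | 116.3 |
| $[cs]$ | any admissible | 143.8 | 1.508 | 54.3 | 108.5 | 162.7 |
| $[bq]$ | any admissible | 45.3 | 1.095 | 12.4 | 24.8 | 37.2 |

The value $\mathcal K_{cq}=22$ MeV used in [1,2] is allowed, and the type-II value of 67 MeV is excluded.

If the $X(3872)$ is the $1^{++}$ state, the $0^{++}$ and $1^{+-}$ states lie below 3964 MeV and the $2^{++}$ state lies below 4011 MeV. The $Z_c(4020)$ exceeds its limit by 60 MeV. Closing this gap would require $m_q/m_c>0.57$, about three times the usual ratio.

# Chapter 4. HIDDEN BOTTOM AND HIGHER STATES

## 4.1 Heavy-Quark Spin of the $Z_b$ States

No $1^{++}$ partner of the $Z_b(10610)$ and $Z_b(10650)$ is established, but (3.7) gives a test that does not need one. Let $\Pi\le\frac12$ be the smaller of the probabilities of $S_{Q\bar Q}=0$ and $S_{Q\bar Q}=1$ in either $1^{+-}$ eigenstate. For a Hermitian $2\times2$ matrix, the off-diagonal element has modulus $\sqrt{\Pi(1-\Pi)}$ times the level spacing. Hence

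$$\sqrt{\Pi(1-\Pi)}\,\big(M_{Z'}-M_Z\big)=|\mathcal K_{Qq}-\mathcal K_{Q\bar q}|\le\tfrac14\eta\Delta .\tag{4.1}$$

The measured spacing is $45.0\pm2.5$ MeV [15]. Even its lower end gives

$$\Pi<0.10 .$$

Both $Z_b$ states decay to $\Upsilon\pi$ and to $h_b\pi$. Assuming heavy-quark spin conservation, Ali et al. [4] extracted $0.85\pm0.08$ for the ratio of the two probabilities, with statistical errors only. This corresponds to $\Pi\approx0.46$.

An isospin-dependent force between the light quarks, as in [6], can evade (3.8). To first order it changes only the diagonal of (3.7), so (4.1) still holds.

## 4.2 Orbital Excitations

Give the axis between the heavy quarks angular momentum $L$, by taking states $Y_{LM}(\hat{\mathbf r}_{13})\,\Phi$ with $\Phi$ invariant under rotations. The energy is independent of $M$. On summing over $M$, the cross term in the kinetic energy vanishes, because $\sum_M|Y_{LM}|^2$ is constant. The optimal $\Phi$ is then the ground state of (3.1) with

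$$U\;\longrightarrow\;U+\frac{L(L+1)}{m_Q\,r_{13}^2}.$$

Thus (1.2) holds, for every $L$, in the lowest state of this form.

In the $1^{--}$ spectrum of [2], the spin-1 $[bq]$ diquark is given an extra mass of 202 MeV. In the present model the difference between the two diquark spins is $2\mathcal K_{bq}\le24.8$ MeV.

The states $Y^{(2)}$ and $Y^{(4)}$ of [2] have the spin wave functions of the $1^{++}$ and $2^{++}$ levels. Their spin-spin splitting is therefore at most 37.2 MeV. The masses in [2] give 117 MeV once the spin-orbit term is removed.

## 4.3 String Confinement

Confinement may be described by the shortest network of strings joining the quarks, which is not a sum over pairs. We therefore consider

$$V=-\alpha\sum_{i<j}\frac{w_{ij}}{r_{ij}}+W,\qquad|\nabla_iW|\le\sigma .\tag{4.2}$$

Here $W$ is any confining potential invariant under translations, rotations and charge conjugation. A minimal string network of tension $\sigma$ qualifies, since moving one endpoint by a distance $d$ changes its length by at most $d$.

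In this section the meson potential is $-\alpha/r+\sigma r$ and the spin-spin force is a contact term. The state $\Psi$ is any eigenfunction that is even or odd under $1\leftrightarrow3$, $2\leftrightarrow4$. We start from a smeared form of the Schwinger rule [8,9] and close it into an algebraic inequality.

**The tetraquark.** Fix a pair with relative coordinate $\mathbf r$. Let $\varphi$ be a smooth probability density of compact support, and put $J=|\cdot|*\varphi$. Then $J$ is convex, $|\nabla J|\le1$, and $\nabla^4J=-8\pi\varphi$. Multiply the Schrödinger equation by $2\nabla J\cdot\nabla_{\mathbf r}\bar\Psi+(\nabla^2J)\bar\Psi$, integrate, and take the real part:

$$\frac1{\mu_{ij}}\int\nabla_{\mathbf r}\bar\Psi\cdot J''\,\nabla_{\mathbf r}\Psi+\frac{2\pi}{\mu_{ij}}\langle\varphi\rangle=\langle\nabla J\cdot\nabla_{\mathbf r}V\rangle .$$

The first term is nonnegative, and $\nabla_{\mathbf r}=\mu_{ij}(\nabla_i/m_i-\nabla_j/m_j)$. Define

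$$I_{ij}=\langle r_{ij}^{-2}\rangle,\qquad f_i=\sigma+\alpha\sum_{j\ne i}w_{ij}I_{ij},\qquad f_{ij}=\mu_{ij}\Big(\frac{f_i}{m_i}+\frac{f_j}{m_j}\Big).$$

These are finite by Hardy's inequality, and $\langle|\nabla_iV|\rangle\le f_i$. Since $\varphi$ is arbitrary, the density of $\mathbf r$ is bounded by $\mu_{ij}f_{ij}/2\pi$ throughout space. Among densities with that bound, a uniform ball about the origin maximizes $\langle r^{-2}\rangle$. Therefore

$$I_{ij}\le3\big(\tfrac23\mu_{ij}f_{ij}\big)^{2/3}.\tag{4.3}$$

Put $\mu=\mu_{12}$ and $z=m_q/(m_Q+m_q)$. By symmetry $f_{13}=f_1$ and $f_{24}=f_2$, and

$$f\equiv f_{12}=f_{14}=zf_1+(1-z)f_2=\sigma+\alpha\Big[\tfrac12I_{12}+\tfrac14I_{14}+\tfrac z4I_{13}+\tfrac{1-z}4I_{24}\Big].$$

Hölder's inequality gives

$$z(m_Qf_1)^{2/3}+(1-z)(m_qf_2)^{2/3}\le(m_Qm_q)^{1/3}f^{2/3}.$$

Combining this with (4.3), we obtain

$$\frac f\sigma\le1+c\beta\Big(\frac f\sigma\Big)^{2/3},\qquad \beta=\alpha\Big(\frac{2\mu^2}\sigma\Big)^{1/3},\qquad c=\frac{6^{1/3}}4\Big[3+\Big(\frac{m_Qm_q}{4\mu^2}\Big)^{1/3}\Big].\tag{4.4}$$

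**The meson.** Let $n(r)$ be the ground state density. The Schwinger rule reads $n(0)=\mu f_0/2\pi$, where $f_0=\sigma+\alpha\langle r^{-2}\rangle$. Since $\nabla^2v\ge0$ for $r>0$, the function $\ln n$ is concave in $r$ [16].

Put $a=\int_0^\infty n\,dr/n(0)$. The difference $n(r)-n(0)e^{-r/a}$ has zero integral, and it can change sign only from positive to negative. Hence $1=4\pi\int r^2n\,dr\le8\pi n(0)a^3$. This gives $\langle r^{-2}\rangle=4\pi n(0)a\ge2[\pi n(0)]^{2/3}$, and so

$$\frac{f_0}\sigma\ge1+\beta\Big(\frac{f_0}\sigma\Big)^{2/3}.\tag{4.5}$$

The tetraquark contact densities for $Qq$ and $Q\bar q$ are at most $f/f_0$ times that of the meson. Let $\zeta(\beta)$ be the positive root of $\zeta=1+\beta\zeta^{2/3}$. Equations (4.4) and (4.5) give $f\le\sigma\zeta(c\beta)$ and $f_0\ge\sigma\zeta(\beta)$.

**Theorem 3.** For the potential (4.2), every such eigenstate satisfies

$$\mathcal K_{Qq}\le\tfrac14\eta_s\Delta,\qquad\mathcal K_{Q\bar q}\le\tfrac18\eta_s\Delta,\qquad\eta_s=\frac{\zeta(c\beta)}{\zeta(\beta)} .\tag{4.6}$$

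For the lowest multiplet, (3.8) and (4.1) hold with $\eta_s$ in place of $\eta$.

The factor $\eta_s$ equals 1 at $\alpha=0$. It increases with $\beta$, because $d\ln\zeta/d\ln\beta=3(\zeta-1)/(\zeta+2)$ is increasing. For $\alpha\le0.5$ and $\sigma\ge0.18\ \mathrm{GeV}^2$, it is therefore enough to evaluate it at the endpoint.

**Table 4.1.** String confinement with $\alpha=0.5$ and $\sigma=0.18\ \mathrm{GeV}^2$.

| Diquark | $\beta$ | $c$ | $\zeta(\beta)$ | $\zeta(c\beta)$ | $\eta_s$ | $\mathcal K_{Qq}$ (MeV) |
|---|---|---|---|---|---|---|
| $[cq]$ | 0.452 | 1.927 | 1.625 | 2.681 | $<1.66$ | $<59$ |
| $[bq]$ | 0.486 | 2.119 | 1.689 | 3.269 | $<1.94$ | $<22$ |

For charm, the $1^{+-}$ levels lie less than 118 MeV above the $1^{++}$ level, so the $Z_c(4020)$ is again excluded. For bottom, this weaker bound does not settle the $Z_b$ assignment at $\alpha=0.5$. It does keep $2\mathcal K_{bq}$ below 44 MeV in every exact radial and orbital excitation.

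# Chapter 5. Conclusion

We have bounded the spin-spin couplings of $[Qq][\bar Q\bar q]$ states from the four-quark Schrödinger equation. For pairwise potentials, all four couplings lie in the intervals (3.4), which require only meson splittings and a quark mass ratio. The upper bounds on the heavy-light couplings survive any barrier between the heavy quarks, and they are optimal to within 4% in the heavy quark limit.

Within this dynamics, the type-II couplings cannot occur, and the $Z_c(4020)$ cannot share a multiplet with the $X(3872)$. The $Z_b$ pair cannot have both its measured spacing and the heavy-quark spin mixing inferred from its decays. The pairwise forces also generate no barrier between the diquarks. The exclusions for charm persist for string confinement in the parameter range of Section 4.3.

These are theorems about the constituent quark model with fixed $\bar3\otimes3$ color, nonrelativistic motion and a first-order spin force. They do not determine absolute masses or decay widths. A compact description of the observed states must relax one of these assumptions, couple the states to meson pairs, or use forces outside the classes treated here. The next problem is to include mixing with the $6\otimes\bar6$ color state, where some pair weights are negative and the Lemma of Chapter 2 no longer applies.

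# Bibliography

[1] L. Maiani, F. Piccinini, A. D. Polosa and V. Riquer, Phys. Rev. D **71**, 014028 (2005).

[2] A. Rehman, *Diquark-Antidiquark Interpretation of Mesons*, arXiv:1109.1095.

[3] L. Maiani, F. Piccinini, A. D. Polosa and V. Riquer, Phys. Rev. D **89**, 114010 (2014).

[4] A. Ali, L. Maiani, A. D. Polosa and V. Riquer, arXiv:1412.2049.

[5] L. Maiani, A. D. Polosa and V. Riquer, arXiv:1712.05296, following an argument of A. Selem and F. Wilczek, hep-ph/0602128.

[6] J. F. Giron and R. F. Lebed, arXiv:2005.07100; R. F. Lebed and E. H. Pham, arXiv:2611.14251.

[7] F. Buccella, H. Høgaasen, J.-M. Richard and P. Sorba, hep-ph/0608001.

[8] J. Hiller, J. Sucher and G. Feinberg, Phys. Rev. A **18**, 2399 (1978); I. Cohen and H. J. Lipkin, Phys. Lett. B **106**, 119 (1981).

[9] J.-M. Richard, Phys. Rep. **212**, 1 (1992), Chapter 10.

[10] M. Sellke, arXiv:2402.18737; S. Buchholz, arXiv:1909.03021.

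[11] E. H. Lieb, Phys. Rev. Lett. **54**, 1987 (1985); T. Miyao, arXiv:1608.00648.

[12] C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971); for continuous variables, S. Karlin and Y. Rinott, J. Multivariate Anal. **10**, 467 (1980).

[13] T. W. Anderson, Proc. Amer. Math. Soc. **6**, 170 (1955).

[14] M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic Press, 1978), Sections XIII.12 and XIII.14; T. Kato, in *Topics in Functional Analysis* (Academic Press, 1978), p. 185.

[15] Particle Data Group, *Review of Particle Physics*; the exotic masses are as quoted in [6].

[16] B. Baumgartner, H. Grosse and A. Martin, Phys. Lett. B **146**, 363 (1984); M. S. Ashbaugh and R. D. Benguria, Phys. Lett. A **131**, 273 (1988).
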